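\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lh}{\hat{\mathcal{L}}}

\title{\bfseries\large DEGREES FROM THE LAW OF LARGE NUMBERS:\\
A SHORT PROOF FOR PREFERENTIAL ATTACHMENT TREES\\ WITH FITNESS AND AGING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a preferential attachment tree with fitness and aging, a vertex gains children at a rate that depends on its degree, its age and a random weight. Garavaglia, van der Hofstad and Woeginger showed that such trees have a limiting degree distribution, given by a product formula. Their proof rests on Nerman's ratio theorem for general branching processes.

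We give a short, self-contained proof under the same hypotheses. It uses the strong law of large numbers for i.i.d.\ variables, Helly's selection theorem and the Cauchy--Schwarz inequality. It needs no martingale, no renewal theorem and no $x\log x$ condition. For affine weights and fitness with exponential tails, we also recover the power-law exponents by a change of variables.
\end{abstract}

\section{Introduction}

Preferential attachment models, popularized by Barab\'asi and Albert \cite{BA}, explain power-law degrees by letting well-connected vertices attract new edges more quickly. In citation networks two further effects are visible: papers differ in their intrinsic appeal, and interest in a paper fades \cite{WSB}. Garavaglia, van der Hofstad and Woeginger \cite{GHW} combine these effects in a continuous-time branching process (CTBP). Their main theorem, \cite[Theorem 2.5]{GHW}, identifies the limiting proportion of individuals with $k$ children.

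The difficulty in this theorem is that the proportion converges at all. In \cite{GHW} this is quoted from Nerman \cite[Theorem 6.3]{Ner}, and the product formula is then derived from a recursion. Rudas, T\'oth and Valk\'o \cite{RTV} take the same route for trees without fitness or aging, and so does Iyer \cite{Iyer} for trees with general fitnesses. Nerman's ratio theorem comes at the end of a long development involving a martingale, renewal theory and strong laws for triangular arrays. The streamlined multi-type proofs of Iksanov and Meiners \cite{IM} build on the single-type results. Urns \cite{BCDR} and stochastic approximation \cite{DO} give other approaches to models with fitness but no aging. We know of no proof for the model of \cite{GHW} that avoids the limit theory of general branching processes.

\subsection{Our main contribution}
We prove the whole theorem, including the almost sure convergence, without that theory. Write $Z(t)$ for the population size. The argument has three ingredients.

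\paragraph{One i.i.d.\ sequence.} When individuals are listed in order of birth, their lives are i.i.d., and those of age at least $u$ form an initial segment of the list. The ordinary strong law therefore applies directly. After this step the proof is deterministic.

\paragraph{Ratios in place of a normalization.} We never determine how large $Z(t)$ is. We only take subsequential limits $h(s)$ of $Z(t-s)/Z(t)$, and the strong law shows that each of them solves one linear equation. For this reason it does not matter whether the $x\log x$ condition holds.

\paragraph{Only the ages at which births occur matter.} To count degrees, it is enough to know $h$ almost everywhere with respect to the mean reproduction measure. One integration and one variance estimate give this.

\paragraph{Origins of the ideas.} Enumeration in birth order appears in Nerman's martingale \cite{Ner}. Laws of large numbers over the current population were used to study age distributions by Athreya and Kaplan \cite{AK} and Kuczek \cite{Kuc}. Extracting a limit and identifying it through a convolution equation is the scheme of Feller's proof of the renewal theorem \cite[Chapter XI]{Fel}. Lemma \ref{lem-eq} is a special case of the theorem of Lau and Rao \cite{LR}, a half-line relative of the Choquet--Deny theorem \cite{CD}. We prove the case we need by a variant of the familiar exchangeability argument (see e.g.\ \cite{SZ}). Without aging, the reading of the product formula as a generalized geometric law is noted in \cite{Iyer}. Our contribution is to combine these ideas into a short pathwise proof.

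\section{The model and main results}

\subsection{The CTBP model}
Let $(V_x)_{x\ge0}$ be a pure birth process that starts at $0$ and jumps from $k$ to $k+1$ at rate $f_k>0$. Let the \emph{aging function} $g\ge0$ be integrable on $[0,\infty)$, and put $G(t)=\int_0^tg(s)\,ds$. Let the \emph{fitness} $Y$ be a positive random variable independent of $V$. An individual of age $t$ has
\[
M_t=V_{YG(t)}
\]
children. The population starts from one individual born at time $0$, and all individuals reproduce according to independent copies of $M$.

Let $S_k\in(0,\infty]$ be the age at which $M$ reaches $k\ge1$. Define
\[
\xi=\sum_{k\colon S_k<\infty}\delta_{S_k},\qquad \mu=\E\xi,\qquad
\hat\mu(\lambda)=\int_{[0,\infty)}\e^{-\lambda u}\mu(du).
\]
The jump times of $V$ have densities and $G$ is continuous, so $\mu$ has no atoms. We assume that the process is \emph{supercritical and Malthusian}:
\begin{equation}\label{malthus}
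\hat\mu(\alpha)=1\quad\text{and}\quad\hat\mu(\gamma)<\infty\qquad\text{for some }0<\gamma<\alpha.
\end{equation}
This is equivalent to Definitions 3.8 and 3.9 of \cite{GHW} together with the standing assumption (3.2) made there. It is also the hypothesis under which Nerman's theorem is quoted in \cite[Theorem 3.10]{GHW}.

Let $Z(t)$ be the number of individuals born up to time $t$, with $Z(t)=0$ for $t<0$. Let $Z_k(t)$ be the number of these that have exactly $k$ children at time $t$. Since the root may remain childless, limits are taken on the survival event $\mathcal S=\{Z(t)\to\infty\}$. This event has positive probability, because the mean number of children is $\hat\mu(0)>1$.

\subsection{Results with aging and fitness}
Write $\pr_y$ for the law of $M$ given $Y=y$, and set
\[
\Lh(k,\alpha,y)=\frac{\int_0^\infty\e^{-\alpha t}\,\pr_y(M_t=k)\,g(t)\,dt}{\int_0^\infty\e^{-\alpha t}\,\pr_y(M_t=k)\,dt}.
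\]
Throughout, $T$ is an exponential random variable of rate $\alpha$, independent of $V$ and $Y$.

\begin{Theorem}[Limiting degree distribution {\cite[Theorem 2.5]{GHW}}]\label{th-main}
Assume \eqref{malthus}. Almost surely on $\mathcal S$, for every $k\ge0$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\frac{Z_k(t)}{Z(t)}=p_k:=\pr(M_T=k).
\end{equation}
Moreover,
\begin{equation}\label{product}
p_k=\E\left[\frac{\alpha}{\alpha+f_kY\Lh(k,\alpha,Y)}\prod_{i=0}^{k-1}\frac{f_iY\Lh(i,\alpha,Y)}{\alpha+f_iY\Lh(i,\alpha,Y)}\right].
\end{equation}
The lifetime number of children of a fixed individual has distribution $q_k=\pr(V_{YG(\infty)}=k)$.
\end{Theorem}

The choice $Y\equiv1$ gives the theorem for aging alone, \cite[Theorem 2.2]{GHW}. The existence of $\gamma$ is used only for \eqref{conv}.

\subsection{Dynamical power laws}
The following supplement recovers the tail behavior found in \cite[Lemma 5.3 and Proposition 5.6]{GHW}. It is not needed for Theorem \ref{th-main}.

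\begin{Proposition}[Tails for affine weights]\label{prop-tail}
Assume \eqref{malthus}, let $f_k=ak+b$ with $a,b>0$, and put $c=b/a$. If $Y$ is bounded, then $p_k$ decays at least exponentially.

Suppose instead that $Y$ has density $\ell(y)\e^{-\theta y}$ with $\theta>0$, where $\ell$ is positive and differentiable for large $y$, and $\ell'(y)/\ell(y)\to0$. Then, as $k\to\infty$, uniformly for $x$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{tail}
\pr(V_{Yx}=k)\sim\frac{\Gamma(c+\rho)}{ax\,\Gamma(c)}\;\ell\Big(\frac{\log k}{ax}\Big)\,k^{-1-\rho},\qquad\text{where }\rho=\frac{\theta}{ax}.
\end{equation}
Further, $p_k=k^{-\tau+o(1)}$ with $\tau=1+\theta/(aG(\infty))$.
\end{Proposition}

Taking $x=G(t)$ in \eqref{tail} gives the age-dependent power law of $M_t$, and $x=G(\infty)$ gives the asymptotics of $q_k$. We do not evaluate the factor $k^{o(1)}$ in $p_k$, which depends on the shape of $g$.

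\paragraph{Structure of the paper.} Section \ref{sec-gen} contains three lemmas on CTBPs. We deduce Theorem \ref{th-main} in Section \ref{sec-exist} and prove Proposition \ref{prop-tail} in Section \ref{sec-affine}.

\section{Pathwise theory of continuous-time branching processes}\label{sec-gen}

This section uses only \eqref{malthus} and the fact that $\mu$ has no atoms. Fix $\beta\in(\gamma,\alpha)$, so that $1<\hat\mu(\beta)<\infty$.

\subsection{The population in birth order}
For $\lambda>\alpha$, summing over generations shows that the sum of $\e^{-\lambda\cdot(\text{birth time})}$ over all individuals has mean $\sum_{m\ge0}\hat\mu(\lambda)^m<\infty$. Hence, almost surely, $Z(t)<\infty$ for all $t$.

List the individuals by their birth times $0=\tau_1\le\tau_2\le\cdots$, breaking ties by a fixed rule, and let $\xi_n$ be the reproduction point process of the $n$th. The $n$th individual is the earliest unlisted child of the first $n-1$. It is thus selected by looking at $\xi_1,\dots,\xi_{n-1}$ only, and its own process is a fresh copy of $\xi$. If the list ends, we put $\tau_n=\infty$ and continue with independent copies of $\xi$. In this way $(\xi_n)_{n\ge1}$ is an i.i.d.\ sequence.

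Let $\eta$ be either $\xi$ or, for some $k\ge1$, its $k$th point $\delta_{S_k}$ (the zero measure if $S_k=\infty$). Put $\nu=\E\eta$, so that $\nu\le\mu$, and
\[
Z^\eta(t)=\sum_{n\le Z(t)}\eta_n([0,t-\tau_n]).
\]
If $\eta=\xi$, then $Z^\eta(t)=Z(t)-1$ for $t\ge0$. If $\eta=\delta_{S_k}$, then $Z^\eta(t)$ counts the individuals with at least $k$ children.

For a mesh $\delta\in\{1,\frac12,\frac13,\dots\}$ and $j\ge0$, let
\[
I_j=[j\delta,(j+1)\delta),\qquad A_j(N)=\sum_{n\le N}\eta_n(I_j).
\]
A point $u$ of $\eta_n$ is counted in $Z^\eta(t)$ precisely when $n\le Z(t-u)$. Since $Z$ is non-decreasing,
\begin{equation}\label{sandwich}
\sum_{j\ge0}A_j\big(Z(t-(j+1)\delta)\big)\le Z^\eta(t)\le\sum_{j\ge0}A_j\big(Z(t-j\delta)\big).
\end{equation}
The variables $\int\e^{-\gamma u}\xi_n(du)$ have finite mean, so by the strong law the supremum $K$ of their running averages is almost surely finite. Consequently, almost surely, for all the countably many choices of $\eta$, $\delta$ and $j$,
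\begin{equation}\label{slln}
\lim_{N\to\infty}\frac{A_j(N)}{N}=\nu(I_j),\qquad\text{and}\qquad A_j(N)\le K\e^{\gamma(j+1)\delta}N\quad\text{for all }N.
\end{equation}
From now on we fix a realization in $\mathcal S$ for which $Z$ is finite and \eqref{slln} holds.

\subsection{Limits of the age distribution}

\begin{Lemma}[Old individuals are rare]\label{lem-old}
There is $C<\infty$ such that $Z(t-s)\le C\e^{-\beta s}Z(t)$ for all $s,t\ge0$.
\end{Lemma}

\begin{proof}
Since $\hat\mu(\beta)>1$, we can choose $\delta$ and $J$ with $\kappa:=\sum_{j<J}\mu(I_j)\e^{-\beta(j+1)\delta}>1$. By \eqref{sandwich} and \eqref{slln} for $\eta=\xi$, there is $L\ge J\delta$ such that
\[
Z(t)\ge\frac1\kappa\sum_{j<J}\mu(I_j)\,Z(t-(j+1)\delta)\qquad\text{for }t\ge L.
\]
In terms of $w(t)=\e^{-\beta t}Z(t)$, this says that for $t\ge L$ the value $w(t)$ is at least a convex combination of $w(t-\delta),\dots,w(t-J\delta)$.

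Fix $r\ge0$. As $Z$ is non-decreasing, $w\ge\e^{-\beta L}w(r)$ on $[r,r+L]$. The convex combination extends this bound to $[r,r+L+\delta]$, and by induction to $[r,\infty)$. Taking $r=t-s$ proves the claim with $C=\e^{\beta L}$. The case $s>t$ is trivial.
\end{proof}

\begin{Lemma}[Passing to the limit]\label{lem-limit}
Suppose that $t_i\to\infty$ and $Z(t_i-s)/Z(t_i)\to h(s)$ for every $s\ge0$. Then, for every $s\ge0$,
\[
\frac{Z^\eta(t_i-s)}{Z(t_i)}\longrightarrow\int h(s+u)\,\nu(du).
\]
\end{Lemma}

\begin{proof}
Fix $\delta$. For $v\ge j\delta$, \eqref{slln} and Lemma \ref{lem-old} give
\[
\frac{A_j(Z(t_i-v))}{Z(t_i)}\longrightarrow\nu(I_j)h(v),\qquad
\frac{A_j(Z(t_i-v))}{Z(t_i)}\le KC\e^{\gamma}\,\e^{-(\beta-\gamma)j\delta}.
\]
The bound is summable in $j$, so we may pass to the limit term by term in \eqref{sandwich} with $t=t_i-s$. Every limit point of $Z^\eta(t_i-s)/Z(t_i)$ therefore lies between
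\[
\sum_{j\ge0}\nu(I_j)\,h(s+(j+1)\delta)\qquad\text{and}\qquad\sum_{j\ge0}\nu(I_j)\,h(s+j\delta).
\]
The monotone function $h$ has at most countably many discontinuities, and $\nu$ has no atoms. As $\delta\to0$, both sums thus tend to $\int h(s+u)\nu(du)$ by dominated convergence, with dominating function $C\e^{-\beta(u-1)}$.
\end{proof}

\subsection{The limiting equation}

\begin{Lemma}[Identification of the limit]\label{lem-eq}
Let $h\ge0$ be non-increasing on $[0,\infty)$, with $h(0)=1$ and $h(s)\le C\e^{-\beta s}$. If
\begin{equation}\label{icfe}
h(s)=\int h(s+u)\,\mu(du)\qquad\text{for all }s\ge0,
\end{equation}
then $h(u)=\e^{-\alpha u}$ for $\mu$-almost every $u$.
\end{Lemma}

\begin{proof}
Let $X,X_1,X_2,\dots$ be i.i.d.\ with law $\e^{-\alpha u}\mu(du)$, and put $\phi(s)=\e^{\alpha s}h(s)$. Then \eqref{icfe} reads $\phi(s)=\E\phi(s+X)$.

We first show that $\phi$ is bounded. Integrating over $s\in[0,r]$ gives $\int_0^r\phi=\E\int_X^{r+X}\phi$. Adding $\E\int_0^X\phi$ to both sides and cancelling $\int_0^r\phi$, we find
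\[
\E\int_r^{r+X}\phi=\E\int_0^X\phi\le\frac{C\,\E\e^{(\alpha-\beta)X}}{\alpha-\beta}=\frac{C\hat\mu(\beta)}{\alpha-\beta}.
\]
Choose $\varepsilon>0$ with $\pr(X\ge\varepsilon)>0$. Since $h$ is non-increasing, the left-hand side is at least $\pr(X\ge\varepsilon)\,\varepsilon\,\e^{-\alpha\varepsilon}\phi(r+\varepsilon)$. So $\phi$ is bounded on $[\varepsilon,\infty)$, and it is at most $\e^{\alpha\varepsilon}$ on $[0,\varepsilon]$.

Now let $\sigma^2=\operatorname{Var}\phi(X)$ and $F=\phi(X_1+\dots+X_n)$. Iterating the equation gives $\E[F\mid X_i]=\phi(X_i)$ for each $i\le n$. By the Cauchy--Schwarz inequality,
\[
n\sigma^2=\operatorname{Cov}\Big(F,\sum_{i\le n}\phi(X_i)\Big)\le\|\phi\|_\infty\,\sigma\sqrt n.
\]
As $n$ is arbitrary, $\sigma=0$. Hence $\phi(X)=\E\phi(X)=\phi(0)=1$ almost surely.
\end{proof}

\section{Existence of the limiting distribution}\label{sec-exist}

\begin{proof}[Proof of Theorem \ref{th-main}]
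\emph{Convergence.} The functions $s\mapsto Z(t-s)/Z(t)$ are non-increasing with values in $[0,1]$. By Helly's selection theorem, every sequence of times tending to infinity has a subsequence $(t_i)$ along which they converge at every $s\ge0$, say to $h$. We have $h(0)=1$, and $h(s)\le C\e^{-\beta s}$ by Lemma \ref{lem-old}. Lemma \ref{lem-limit} with $\eta=\xi$ gives \eqref{icfe}. By Lemma \ref{lem-eq}, $h(u)=\e^{-\alpha u}$ for $\mu$-almost every $u$.

Apply Lemma \ref{lem-limit} again, with $\eta=\delta_{S_k}$ and $s=0$. Since $\nu\le\mu$, the proportion of individuals with at least $k$ children at time $t_i$ tends to
\[
\int h(u)\,\nu(du)=\E\,\e^{-\alpha S_k}=\pr(S_k\le T)=\pr(M_T\ge k).
\]
This value does not depend on the subsequence, so it is the limit as $t\to\infty$. Taking differences in $k$ proves \eqref{conv}.

\emph{Product formula.} The $(k+1)$st jump time of $V$ has density $f_k\pr(V_x=k)$. After the time change $x=yG(t)$, the age $S_{k+1}$ has density $f_k\,y\,g(t)\,\pr_y(M_t=k)$ on $[0,\infty)$ under $\pr_y$. Therefore
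\[
\pr_y(M_T>k)=f_k\,y\int_0^\infty\e^{-\alpha t}g(t)\,\pr_y(M_t=k)\,dt=\frac{f_k\,y\,\Lh(k,\alpha,y)}{\alpha}\;\pr_y(M_T=k).
\]
Equivalently,
\[
\pr_y(M_T=k\mid M_T\ge k)=\frac{\alpha}{\alpha+f_k\,y\,\Lh(k,\alpha,y)}.
\]
The chain rule now expresses $\pr_y(M_T=k)$ as the product in \eqref{product}, and we average over $Y$.

\emph{Lifetime offspring.} Almost surely, $V$ does not jump at the independent time $YG(\infty)$. Hence $M_t\uparrow V_{YG(\infty)}$ as $t\to\infty$.
\end{proof}

\section{Affine weights}\label{sec-affine}

\begin{proof}[Proof of Proposition \ref{prop-tail}]
For affine rates, the forward equations have the negative binomial solution
\[
\pr(V_x=k)=c_k\,\e^{-bx}(1-\e^{-ax})^k,\qquad c_k=\frac{\Gamma(k+c)}{\Gamma(c)\,k!}\sim\frac{k^{c-1}}{\Gamma(c)}.
\]
For fixed $y_0$, the event $\{Y\le y_0\}$ thus contributes at most $c_k(1-\e^{-axy_0})^k$ to $\pr(V_{Yx}=k)$. This is exponentially small, uniformly for bounded $x$. Since $G(T)\le G(\infty)$, the claim for bounded fitness follows.

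To obtain \eqref{tail} uniformly, it suffices to let $x=x_k$ converge in $(0,\infty)$. Choose $y_0$ such that $|\ell'/\ell|\le b\inf_kx_k$ on $[y_0,\infty)$. With the substitution $z=k\e^{-axy}$, the event $\{Y>y_0\}$ contributes
\[
\frac{c_k\,k^{-c-\rho}}{ax}\int_0^{k\e^{-axy_0}}\ell\Big(\frac{\log k-\log z}{ax}\Big)\,z^{c+\rho-1}\Big(1-\frac zk\Big)^kdz.
\]
The ratio of the factor $\ell(\cdot)$ to $\ell(\log k/(ax))$ tends to $1$ for each $z$, and for large $k$ it is at most $\max(z,1/z)^c$. Also $(1-z/k)^k\le\e^{-z}$. By dominated convergence, the integral is asymptotic to $\ell(\log k/(ax))\,\Gamma(c+\rho)$. Since $\ell(y)=\e^{o(y)}$, the whole contribution is $k^{-1-\rho+o(1)}$. It dominates that of $\{Y\le y_0\}$, which proves \eqref{tail}.

Finally, $p_k$ is the average of $\pr(V_{Yx}=k)$ over $x=G(T)$, and the essential supremum of $G(T)$ is $G(\infty)$. Fix $x_0\in(0,G(\infty))$ with $\theta/(ax_0)>\tau$. By \eqref{tail}, the values $x\ge x_0$ contribute $k^{-\tau+o(1)}$. The values $x<x_0$ contribute at most $\pr(V_{Yx_0}\ge k)=k^{-\theta/(ax_0)+o(1)}$, which is negligible.
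\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} K.~B. Athreya and N. Kaplan, Convergence of the age distribution in the one-dimensional supercritical age-dependent branching process, \emph{Ann. Probab.} 4 (1976), 38--50.

\bibitem{BA} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random networks, \emph{Science} 286 (1999), 509--512.

\bibitem{BCDR} C. Borgs, J. Chayes, C. Daskalakis and S. Roch, First to market is not everything: an analysis of preferential attachment with fitness, \emph{Proc. STOC} (2007); arXiv:0710.4982.

\bibitem{CD} G. Choquet and J. Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{DO} S. Dereich and M. Ortgiese, Robust analysis of preferential attachment models with fitness, \emph{Combin. Probab. Comput.} 23 (2014), 386--411.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

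\bibitem{GHW} A. Garavaglia, R. van der Hofstad and G. Woeginger, The dynamics of power laws: fitness and aging in preferential attachment trees, \emph{J. Stat. Phys.} 168 (2017), 1137--1179. Numbering refers to the March 2017 preprint, arXiv:1703.05943.

\bibitem{IM} A. Iksanov and M. Meiners, Rate of convergence in the law of large numbers for supercritical general multi-type branching processes, \emph{Stochastic Process. Appl.} 125 (2015), 708--738.

\bibitem{Iyer} T. Iyer, Degree distributions in recursive trees with fitnesses, \emph{Adv. in Appl. Probab.} 55 (2023); arXiv:2005.02197.

\bibitem{Kuc} T. Kuczek, On the convergence of the empiric age distribution for one dimensional supercritical age dependent branching processes, \emph{Ann. Probab.} 10 (1982), 252--258.

\bibitem{LR} K.-S. Lau and C.~R. Rao, Integrated Cauchy functional equation and characterizations of the exponential law, \emph{Sankhy\=a Ser. A} 44 (1982), 72--90.

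\bibitem{Ner} O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.

\bibitem{RTV} A. Rudas, B. T\'oth and B. Valk\'o, Random trees and general branching processes, \emph{Random Structures Algorithms} 31 (2007), 186--202.

\bibitem{SZ} G.~J. Sz\'ekely and W.-B. Zeng, The Choquet--Deny convolution equation $\mu=\mu*\sigma$ for probability measures on Abelian semigroups, \emph{J. Theoret. Probab.} 3 (1990), 361--365.

\bibitem{WSB} D. Wang, C. Song and A.-L. Barab\'asi, Quantifying long-term scientific impact, \emph{Science} 342 (2013), 127--132.

\end{thebibliography}
\end{document}
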